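# On the optimal identification of optical Schrödinger cats from two quadratures

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that any pure or partially decohered superposition of two coherent states is determined, among all quantum states, by the distributions of two conjugate quadratures. Two homodyne phases therefore certify the negativity of its Wigner function whenever negativity is present, while one phase never does. If the coherence $V$ is at least sixty times the overlap of the two components, an explicit two-phase test needs $O(V^{-2}\ln(1/\delta))$ pulses for error probability $\delta$, whatever the size of the cat. No quantum measurement can improve on this by more than a constant factor. For opposite coherent states of five photons, the identification survives arbitrary relative errors of 90% on the two distributions.

&nbsp;

Superpositions of distinguishable states of light, or optical Schrödinger cats, are among the few systems in which the passage from quantum to classical behaviour can be followed under controlled conditions. They are also carriers of quantum information, and travelling cats are now produced in several laboratories [1]. The accepted evidence that such a state has survived decoherence is a negative region of its Wigner function, usually obtained by homodyne tomography [2].

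Genovese and Novero [3] proposed to prepare a cat through a Kerr interaction with one photon, followed by a conditional measurement. They simulated its tomography for five and ten photons. With ten phases of the local oscillator, the negative region remained visible under random errors of 25%, and in one example of 50%.

Many ways of avoiding a full reconstruction have since appeared. Negativity can be witnessed by fidelities, estimated from tomographically complete measurements [4], or for suitable states by three quadratures [5]. One quadrature can witness the weaker property of non-Gaussianity, given information on the energy [6]. Four quadratures certify that a state lies in the span of two coherent states, without testing their coherence [7]. Bräuer et al. [8] have recently certified even and odd cats from low-order moments, but their signal decreases exponentially with the size of the cat.

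The closest work is that of Mari et al. [9]. They combined the classical and quantum Bochner theorems in a semidefinite program, and found numerically that two conjugate quadratures can already reveal the negativity of an ideal cat. The observation that two phases may suffice is thus theirs. It leaves open whether they suffice for every size and every degree of decoherence, and how many additional pulses this economy costs. No general principle gives the answer, since no finite set of quadratures determines all pure states [10].

In this letter we show that two phases always suffice for cats, and that outside a narrow range of coherences they cost only a constant factor with respect to the best conceivable measurement. No assumption is made on the purity or the energy of the state actually measured.

We use quadratures with $[x,p]=i$ and put $G(x)=\pi^{-1/4}e^{-x^2/2}$. For real $u$, let $|u\rangle$ be the coherent state with wave function $G(x-u)$, or $e^{-iup}G(p)$ in the $p$ representation. Then $\langle u|u'\rangle=e^{-(u-u')^2/4}$.

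The scheme of Ref. [3] prepares the sum or the difference of two coherent states of complex amplitudes $\nu e^{\pm i\theta}$. We take the $x$ axis through the two components and the origin midway between them. The state is then proportional to $|a_0\rangle+e^{i\varphi}|-a_0\rangle$, with $a_0=\sqrt2\,|\nu\sin\theta|$ and a known phase $\varphi$. To include decoherence we consider

$$
\rho_V=\frac{|a\rangle\langle a|+|-a\rangle\langle -a|+V\left(e^{-i\varphi}|a\rangle\langle -a|+{\rm h.c.}\right)}{2N}, \tag{1}
$$

where $0\le V\le1$, $\kappa=\langle a|-a\rangle=e^{-a^2}$ and $N=1+V\kappa\cos\varphi$. An overall transmission $\eta$, detector efficiency included, gives $a^2=\eta a_0^2$ and $V=e^{-(1-\eta)a_0^2}$. The two quadrature distributions are

$$
P(x)=\frac{G(x-a)^2+G(x+a)^2+2V\kappa\cos\varphi\,G(x)^2}{2N},\qquad
\tilde P(p)=\frac{G(p)^2(1+V\cos\Theta)}{N}, \tag{2}
$$

with $\Theta=2ap+\varphi$. The Wigner function is

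$$
W(x,p)=\frac{e^{-x^2-p^2}}{\pi N}\left[\kappa\cosh 2ax+V\cos\Theta\right]. \tag{3}
$$

As is well known, it has a negative region exactly when $V>\kappa$, which for pure loss means $\eta>1/2$.

We call a state *Wigner-positive* if $W\ge0$ everywhere. A test on $n$ independent copies *identifies* $\rho_V$ with error $\delta\le1/8$ if it announces negativity with probability at least $1-\delta$ for $\rho_V$, and with probability at most $\delta$ for every Wigner-positive state. The test may be tuned to $a$, $\varphi$ and $V$. A wrong tuning can make it miss the cat, but cannot raise the probability of a false announcement above $\delta$. Since loss preserves Wigner positivity, an announcement also applies to the state before the loss.

Let us begin with a criterion suited to well-preserved cats. For any state $\sigma$ one has $\langle e^{2iap}\rangle=\int\sigma(x+a,x-a)\,dx$. Positivity of the operator $\sigma$ bounds the modulus of the integrand by $\sqrt{P(x+a)P(x-a)}$, where $P$ is now the $x$ distribution of $\sigma$. If $W\ge0$, then $W$ is integrable, and almost everywhere

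$$
|\sigma(x+a,x-a)|=\left|\int W(x,p)e^{2iap}dp\right|\le P(x).
$$

Every Wigner-positive state therefore satisfies

$$
|\langle e^{2iap}\rangle|\le I[P]\equiv\int\min\left\{P(x),\sqrt{P(x+a)P(x-a)}\right\}dx. \tag{4}
$$

Strong fringes in $p$ are thus incompatible with two isolated peaks in $x$. Related reasoning, with the different aim of detecting macroscopic coherence, appears in Ref. [11]. As in Ref. [9], both kinds of positivity are needed: $P(x)\tilde P(p)$ is always a non-negative function with the right marginals, but it need not be the Wigner function of a state.

Our first result concerns experimental errors.

**(A)** *Let $V=1$, $b=2\,{\rm erfc}(a/2)+8\kappa$ and $0\le\Delta<(1-b)/(1+b)$. Every pair of normalised distributions which differ from (2) by a relative error at most $\Delta$ at each point violates (4).*

To prove it, we use the first entry of the minimum for $|x|<a/2$ and the second elsewhere. By (2), $2NP(x)\le[G(x-a)+G(x+a)]^2$. The first region contributes at most ${\rm erfc}(a/2)+2\kappa$ to $2NI[P]$. The second contributes at most

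$$
\int_{|x|>a/2}[G(x)+G(x+2a)][G(x)+G(x-2a)]\,dx\le{\rm erfc}(a/2)+2\kappa+\kappa^4 .
$$

Hence $2NI[P]\le2\,{\rm erfc}(a/2)+5\kappa$. The errors multiply $I[P]$ by at most $1+\Delta$.

For the fringes, $\int G(p)^2e^{im\Theta}dp=\kappa^{m^2}e^{im\varphi}$ gives, for any $V$,

$$
2N\langle\cos\Theta\rangle\ge V-3\kappa. \tag{5}
$$

The error on $\tilde P$ has zero integral, so it changes $\langle\cos\Theta\rangle$ by at most $\Delta\langle|\cos\Theta-\frac12|\rangle$. We now use the identity $(\cos\Theta-\frac12)^2(1+\cos\Theta)=(1+\cos3\Theta)/4$. For $V=1$, the Cauchy–Schwarz inequality then bounds the change by $\Delta\sqrt{(1+\kappa^9)/(4N)}\le\Delta(1+\kappa)/(2N)$. Thus (4) is violated if

$$
1-3\kappa-\Delta(1+\kappa)>(1+\Delta)\left[2\,{\rm erfc}(a/2)+5\kappa\right],
$$

and this follows from $1-\Delta>(1+\Delta)b$. Statement (A) is proved.

Consider the sizes studied in Ref. [3]. For $|\nu|^2=5$ and $\theta=\pi/2$ one has $a=\sqrt{10}$ and $b<0.052$, so errors of 90% are tolerated. For $\theta=63^\circ$ one has $b<0.096$, and the tolerance is 82%. For $|\nu|^2=10$ and $\theta=\pi/2$ it is 99%. These figures refer to two phases instead of ten, and to worst-case distortions instead of random ones.

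For small angles, such as $\theta=0.2$, statement (A) gives nothing. Nor does it cover strongly decohered cats. For these cases we look, as in Refs. [7,8], for a positive operator which annihilates both components. Ours will involve only two quadratures. Let

$$
H=U(p)+\cos\lambda x,\qquad U(p)=e^{-\lambda^2/2}\cosh\lambda p,\qquad \lambda=\frac\pi a,\qquad\gamma=1-e^{-\lambda^2}. \tag{6}
$$

Let $\Lambda=\{\pm a,\pm3a,\dots\}$, and let $\Pi_\Lambda$ project on the closed span of the states $|u\rangle$ with $u\in\Lambda$. We claim that

$$
H\,\Pi_\Lambda=0,\qquad K\equiv H/\gamma\ \ge\ 1-\Pi_\Lambda. \tag{7}
$$

The proof uses a factorisation familiar from $q$-oscillators and shape-invariant difference equations [12]. In the $p$ representation put

$$
(A\tilde\psi)(p)=r(p)\tilde\psi(p)+\frac{\tilde\psi(p+\lambda)}{r(p)},\qquad r(p)=e^{-\lambda p/2-\lambda^2/4}.
$$

On each half-line one of the two terms is a bounded operator. It follows that $A$ is closed on the domain $\langle\cosh\lambda p\rangle<\infty$, and that $A^\dagger$ has the same domain. Since $e^{\pm i\lambda x}$ translates $p$ by $\pm\lambda$, direct multiplication gives

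$$
\tfrac12A^\dagger A=H,\qquad \tfrac12AA^\dagger=e^{-\lambda^2/2}H'+\gamma\cosh\lambda(p+\lambda/2),
$$

where $H'$ is $H$ with $p$ replaced by $p+\lambda/2$. The first identity shows that $H\ge0$, hence also $H'\ge0$. The second then gives $AA^\dagger\ge2\gamma$. The non-zero spectra of $A^\dagger A$ and $AA^\dagger$ coincide, so $H\ge\gamma$ on the orthogonal complement of its kernel.

Finally, $A\tilde\psi=0$ means that $F=\tilde\psi/G$ obeys $F(p+\lambda)=-F(p)$. Such a function has a Fourier series $\sum_{u\in\Lambda}c_ue^{-iup}$. Since $\sum_mG(p+m\lambda)^2$ is bounded above and away from zero, $\psi=\sum c_u|u\rangle$ converges in norm. Conversely, each of these $|u\rangle$ is annihilated by $A$. This proves (7).

We can now settle how many phases are needed.

**(B)** *For every $a>0$, a state supported on the span of $|a\rangle$ and $|-a\rangle$ is the only state, pure or mixed, with its $x$ and $p$ distributions. Every $\rho_V$ with $V>\kappa$ can be identified by finitely many measurements of $x$ and $p$. None can be identified from a single quadrature.*

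Let $\sigma$ have the same two distributions as such a state. Then $\langle H\rangle_\sigma=0$, because $\langle H\rangle$ depends only on these distributions. Each eigenvector $\psi$ of $\sigma$ with non-zero eigenvalue therefore lies in the kernel of $H$. The $x$ distribution also forces $|\psi(x)|\le c\,G(|x|-a)$ for some $c$.

We argue as in Hardy's uncertainty principle. The last bound makes $\tilde\psi$ entire, with $|\tilde\psi(p+iy)|\le c'e^{a|y|+y^2/2}$. Hence $F=\tilde\psi/G$ is entire and $|F(p+iy)|\le c''e^{a|y|+p^2/2}$. For $u\in\Lambda$ the function $F(z)e^{iuz}$ has period $\lambda$, so for every real $y$

$$
c_u=\frac1\lambda\int_0^\lambda F(p+iy)\,e^{iu(p+iy)}dp=O\!\left(e^{a|y|-uy}\right).
$$

Letting $y\to\pm\infty$ gives $c_u=0$ for $|u|>a$. Thus $\sigma=\sum_{s,t=\pm}c_{st}|sa\rangle\langle ta|$. The oscillating part of its $p$ distribution, $2G(p)^2\,{\rm Re}(c_{+-}e^{-2iap})$, fixes $c_{+-}$. The $x$ distribution then fixes $c_{++}$ and $c_{--}$. This proves uniqueness.

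Now let $V>\kappa$. Suppose that the two distributions of some Wigner-positive states $\sigma_k$ converged in $L^1$ to (2). Let $T$ be the product of the projectors on $|x|\le R$ and on $|p|\le R$, which is a Hilbert–Schmidt operator. The tails of the distributions are uniformly small, so $\|\sigma_k-T\sigma_kT^\dagger\|_1\to0$ uniformly in $k$ as $R\to\infty$. For fixed $R$ the operators $T\sigma_kT^\dagger$ form a precompact set. A subsequence of $\sigma_k$ therefore converges in trace norm. Its limit is Wigner-positive and, by uniqueness, equals $\rho_V$, a contradiction.

The Wigner-positive states form a convex set, so the Hahn–Banach theorem gives bounded functions $f$ and $h$ and a number $\mu>0$ such that

$$
\langle f(x)+h(p)\rangle\ge0\ \text{ for all Wigner-positive states},\qquad \langle f(x)+h(p)\rangle_{\rho_V}\le-\mu. \tag{8}
$$

Any such pair gives a test, by a product construction of the kind used in Bell experiments [13]. On each pulse we measure $x$ or $p$ with equal probability, and record $Z=2f(x)$ or $Z=2h(p)$. Suppose that $Z\le M$ always, with $M>0$, and that $\langle Z^2\rangle\le S$ for $\rho_V$. We put $\beta=\min\{\mu/(4S),1/(2M)\}$ and announce negativity when

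$$
\prod_{k=1}^n(1-\beta Z_k)\ge1/\delta .
$$

For a Wigner-positive state this positive product has mean at most 1. By Markov's inequality, a false announcement has probability at most $\delta$.

For $\rho_V$ we use $(1-y)^{-1}\le1+y+2y^2$, valid for $y\le1/2$, to obtain $\langle(1-\beta Z)^{-1}\rangle\le1-\beta\mu/2$. Markov's inequality for the inverse product bounds the probability of missing the cat by $e^{-n\beta\mu/2}/\delta$. It is therefore enough to take

$$
n\ge\max\left\{\frac{16S}{\mu^2},\frac{8M}{\mu}\right\}\ln\frac1\delta. \tag{9}
$$

The last assertion of (B) is a known observation (see Ref. [6]). The distribution of one quadrature is approximated arbitrarily well in $L^1$ by those of mixtures of squeezed states, which are Wigner-positive. For any $n$, a test using only that quadrature thus announces negativity for the cat with probability at most $\delta$. The proof of (B) is complete.

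The compactness argument gives no estimate of $n$. Our main result supplies one.

**(C)** *There is an absolute constant $C$ such that, for all $a$ and $\varphi$ and all $V\ge60\kappa$, the state $\rho_V$ is identified by at most $CV^{-2}\ln(1/\delta)$ measurements of $x$ and $p$. Any test which identifies it, even by a collective quantum measurement, needs at least $0.96\,V^{-2}\ln(1/(4\delta))$ copies.*

The hypothesis implies $a>2$. From now on we assume $a\ge2$, so that $\kappa<0.0184$ and $\lambda\le\pi/2$.

The central step is to bound the Wigner function itself by the two distributions. Let $|q|\le\lambda/2$ and $(J\tilde\psi)(p)=\tilde\psi(2q-p)$. This is the displaced parity operator, and $\langle J\rangle=\pi W(0,q)$ [14]. For $0<\epsilon\le1/50$ define

$$
g(p)=2e^{2qp-2q^2}\cos2a(p-q),\qquad w(x)=\min\left\{1/\epsilon,\ e^{2a(|x|-2a)}\right\}.
$$

We claim that every state with finite $\langle K\rangle$ satisfies

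$$
\left|\pi W(0,q)-\langle g(p)\rangle\right|\le12\langle K\rangle+2\langle w(x)\rangle+4\kappa+3\epsilon. \tag{10}
$$

It suffices to consider a unit vector $\psi$. Write $\psi=\psi_c+\xi$, where $\psi_c=c_+|a\rangle+c_-|-a\rangle$ is the orthogonal projection on the span of the two components. Then $|c_+|^2+|c_-|^2\le(1-\kappa)^{-1}<1.02$.

We first bound $\xi$. The Gram matrix of the states $|u\rangle$, $u\in\Lambda$, has entries $\kappa^{(m-m')^2}$. Its off-diagonal row sums are below $0.04$, so its spectrum lies in $[0.96,1.04]$. In particular

$$
\sum_{u\in\Lambda}|u\rangle\langle u|\ge0.96\,\Pi_\Lambda. \tag{11}
$$

Moreover $1/w\le\epsilon+e^{-2a(|x|-2a)}$, and

$$
\langle u|e^{-2a(|x|-2a)}|u\rangle\le e^{5a^2-2a|u|}=\kappa,\kappa^5,\dots\qquad\text{for }|u|=3a,5a,\dots \tag{12}
$$

Consider the Gram matrix of the vectors $w^{-1/2}|u\rangle$ with $|u|\ge3a$. Bounding the part due to the exponential by its trace, we find that its norm is at most $1.04\epsilon+2(\kappa+\kappa^5+\dots)<0.06$. This gives the first of the bounds

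$$
\sum_{|u|\ge3a}|\langle u|\psi\rangle|^2\le0.06\langle w\rangle,\qquad\sum_{|u|\ge3a}|\langle u|\psi_c\rangle|^2\le2.1\kappa^2 ,
$$

and the second follows from the explicit overlaps. Since $\langle\pm a|\xi\rangle=0$, (11) yields $0.96\|\Pi_\Lambda\xi\|^2\le0.12\langle w\rangle+4.2\kappa^2$. The rest of $\xi$ is bounded by (7), and we obtain

$$
\|\xi\|^2\le\langle K\rangle+\langle w\rangle/8+\kappa/10. \tag{13}
$$

Now put $B=g(p)-J$, so that

$$
\langle\psi|B|\psi\rangle=2\,{\rm Re}\langle\psi|B|\psi_c\rangle-\langle\psi_c|B|\psi_c\rangle+\langle\xi|B|\xi\rangle. \tag{14}
$$

On $|\pm a\rangle$, the operator $J$ acts as multiplication by $e^{2qp-2q^2}e^{\pm2ia(p-q)}$, which cancels one of the two exponentials in $g$. Hence $v_\pm=B|\pm a\rangle$ has momentum wave function $e^{\pm2iaq}e^{\mp3iap}G(p-2q)$, and $|v_\pm(x)|=G(x\mp3a)$.

By (12) and the Cauchy–Schwarz inequality, $|\langle\psi|v_\pm\rangle|^2\le(\epsilon+\kappa)\langle w\rangle$. The modulus of the first term of (14) is therefore at most

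$$
2\sqrt{2.04(\epsilon+\kappa)\langle w\rangle}\le\langle w\rangle+2.04(\epsilon+\kappa).
$$

Since $|\langle\pm a|v_\pm\rangle|\le\kappa$ and $|\langle\mp a|v_\pm\rangle|\le\kappa^4$, the modulus of the second term is at most $1.03\kappa$.

For the third term set $t=2|q|/\lambda\le1$. With the sign of $q$ in the exponent,

$$
e^{2qp-2q^2}=e^{t(1-t)\lambda^2/2}\left(e^{\pm\lambda p-\lambda^2/2}\right)^t\le e^{\lambda^2/8}\,(1-t+2tU).
$$

Here $U\le1+H\le1+K$ and $4e^{\lambda^2/8}<5.5$, so $|g(p)|\le5.5(1+K)$ as quadratic forms. Since $\|J\|=1$ and $K\psi_c=0$, the modulus of the third term is at most $6.5\|\xi\|^2+5.5\langle K\rangle$. Adding the three bounds and inserting (13) proves (10).

Let us evaluate (10) on the cat. We have $\langle K\rangle=0$, and Gaussian integration of (2) gives

$$
\langle w\rangle\le\kappa^4\langle2\cosh2ax\rangle\le1.02\kappa,\qquad\langle w^2\rangle\le\kappa^8\langle2\cosh4ax\rangle\le1.02. \tag{15}
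$$

We choose $q$ on a dark fringe, $2aq+\varphi\equiv\pi$ modulo $2\pi$, which is possible with $|q|\le\lambda/2\le\pi/4$. For $V\ge60\kappa$ we then find

$$
\langle g\rangle=\frac{e^{-q^2}}{N}\left[2\kappa-V(1+\kappa^4)\right]\le-\frac V2. \tag{16}
$$

The functions $g$ and $U$ are unbounded, so rare outcomes could alter their means without appearing in a finite sample. To use (9) we need a cut-off which is valid for all states. Write $K=K_x+K_p$, with $K_x=(1+\cos\lambda x)/\gamma\ge0$ and $K_p=(U-1)/\gamma$. Let $\chi$ project on $|p-q|\le R$, and $\chi'$ on $|p-q|>R-\lambda$. Then

$$
J\le\chi J\chi+\chi',\qquad\chi w\chi\le2w+2\chi'/\epsilon,\qquad\chi K_x\chi\le K_x+\chi'/\gamma .
$$

The first inequality holds because $J$ commutes with $\chi$ and $1-\chi\le\chi'$. The second follows from $\chi\psi=\psi-(1-\chi)\psi$ and $0\le w\le1/\epsilon$. For the third, we drop the positive term $(1-\chi)K_x(1-\chi)$. Since $\cos\lambda x$ only shifts $p$ by $\pm\lambda$, the cross terms are bounded by $2\|\chi\chi'\psi\|\,\|(1-\chi)\psi\|/\gamma\le\langle\chi'\rangle/\gamma$.

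Applying (10) to $\chi\psi$ now gives $J\le f(x)+h(p)$ on all states, with the bounded functions

$$
f=12K_x+4w,\qquad h=\chi\,(g+12K_p)+4\kappa+3\epsilon+\left(1+\frac{12}\gamma+\frac4\epsilon\right)\chi'. \tag{17}
$$

The first condition in (8) is therefore satisfied. We take $\epsilon=V/50$ and $R=3+2\sqrt{\ln L}$, where $L=c_0a/V$ and $c_0\ge1$ is an absolute constant. All constants implied by $O(\cdot)$ below are independent of $a$, $\varphi$ and $V$.

Since $\lambda^2/\gamma<2.7$, we have $1/\gamma=O(a^2)$ and

$$
K_x\le1.35\,(|x|-a)^2,\qquad|K_p|\le1.35\,(1+p^2\cosh\lambda p),\qquad|g|\le2e^{\lambda|p|}. \tag{18}
$$

For the cat, $P(x)\le1.02[G(x-a)^2+G(x+a)^2]$ and $\tilde P(p)\le2.04\,G(p)^2$. Thus $K_x$, $K_p$ and $g$ have second moments $O(1)$, and so has $w$ by (15). Also $\langle\chi'\rangle\le2.04\,{\rm erfc}(R-3)\le3L^{-4}$.

Without the cut-off, (15) and (16) give for $\langle f+h\rangle$ at most $-V/2+8.08\kappa+3\epsilon\le-0.3V$. By the Cauchy–Schwarz inequality, the cut-off changes this by

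$$
O(L^{-2})+O\!\left((a^2+1/V)L^{-4}\right)=O(V/c_0^2).
$$

Fixing $c_0$ large enough, we obtain $\mu=V/4$. The term in $\chi'$ has second moment $O((a^2+1/V)^2L^{-4})=O(1)$, so $S=O(1)$. Finally, (18) gives $\chi|g+12K_p|=O(R^2e^{\pi R/2})=O(\sqrt L)$, so $M=O(a^2+1/V)$. By (9), the number of pulses is

$$
n=O\!\left[\left(\frac1{V^2}+\frac{a^2}V\right)\ln\frac1\delta\right].
$$

This proves the upper bound in (C) when $V\le a^{-2}$, and also when $a$ is below any fixed constant.

For large $a$ and $V>a^{-2}$ we return to (4). Splitting the integral at $|x|=a/2$ and using the Cauchy–Schwarz inequality, we have

$$
I[P]\le\Pr(|x|<a/2)+\sqrt{\Pr(x>3a/2)}+\sqrt{\Pr(x<-3a/2)} .
$$

Since $\sqrt y\le V/16+4y/V$, the first condition in (8) holds for

$$
f=\mathbf 1_{|x|<a/2}+\frac4V\,\mathbf 1_{|x|>3a/2}+\frac V8,\qquad h=-\cos\Theta .
$$

For the cat both indicators have mean $O(e^{-a^2/4})$. This is $o(V^2)$ as $a\to\infty$, uniformly for $V>a^{-2}$. Together with (5), it gives $\mu=V/4$, $S=O(1)$ and $M=O(1/V)$ for all $a$ above an absolute constant. The upper bound in (C) again follows from (9).

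For the lower bound we compare $\rho_V$ with the Wigner-positive state $\rho_0$. Both are mixtures of the same two normalised vectors, proportional to $|a\rangle\pm e^{i\varphi}|-a\rangle$. With $k=\kappa\cos\varphi$, the weights are $(1\pm V)(1\pm k)/(2N)$ for $\rho_V$ and $(1\pm k)/2$ for $\rho_0$. Any measurement on $n$ copies can thus be simulated from $n$ tosses of one of two coins.

The relative entropy $D$ of the first coin with respect to the second is at most their chi-square divergence, $V^2(1-k^2)/N^2\le1.04V^2$. The Bretagnolle–Huber inequality [15] states that the two error probabilities of any test sum to at least $\frac12e^{-nD}$. Hence $2\delta\ge\frac12e^{-1.04nV^2}$, which completes the proof of (C).

For a cat degraded by loss, (B) gives identification for every $\eta>1/2$, the whole range in which the detected state has a negative region. Statement (C) applies as soon as $\eta\ge\frac12+(\ln60)/(2a_0^2)$. The necessary and sufficient number of pulses is then

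$$
n\asymp e^{2(1-\eta)a_0^2}\ln(1/\delta).
$$

For $\theta=\pi/2$ this covers $\eta\ge0.71$ with five photons and $\eta\ge0.61$ with ten. Without loss, the number of pulses does not grow with the size of the cat.

The same data also bound the fidelity $\mathcal F_\pm$ of an unknown state with the even or odd cat. Take $q=0$, so that $J$ is the parity and commutes with the projector $\Pi_c$ on the span of $|\pm a\rangle$. Then $\mathcal F_\pm\ge(1\pm\langle J\rangle)/2-\langle1-\Pi_c\rangle$, and (10) and (13) give

$$
\mathcal F_\pm\ge\tfrac12\pm\langle\cos2ap\rangle-7\langle K\rangle-2\langle w\rangle-3\kappa-2\epsilon. \tag{19}
$$

On the ideal cat the right-hand side is at least $1-6\kappa-2\epsilon$, with $\epsilon$ arbitrarily small. In contrast with the moment method of Ref. [8], the signal which distinguishes the two cats stays of order one as they grow.

In summary, two homodyne phases are necessary and sufficient to certify the negativity of every cat (1) which has any. For $V\ge60e^{-a^2}$ they are as economical in pulses, up to a constant factor, as photon counting or any other measurement. For the five- and ten-photon cats considered above they tolerate much larger errors than those simulated in Ref. [3].

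We conclude with the limits of these results. They assume a single mode and calibrated conjugate quadratures, and they do not address the practical realisation of the Kerr interaction. We have not evaluated the constant $C$. In the window $e^{-a^2}<V<60e^{-a^2}$, which includes all Wigner-negative cats with $a^2<\ln60$, we have proved that finitely many pulses suffice but have not determined their optimal number.

**References**

1. A. Ourjoumtsev et al., Nature 448 (2007) 784; B. Hacker et al., Nature Photonics 13 (2019) 110; M. Endo et al., arXiv:2606.24002.
2. K. Vogel and H. Risken, Phys. Rev. A 40 (1989) 2847; A.I. Lvovsky and M.G. Raymer, Rev. Mod. Phys. 81 (2009) 299.
3. M. Genovese and C. Novero, "On the generation and identification of optical Schrödinger cats", arXiv preprint (May 2000).
4. J. Fiurášek and M. Ježek, arXiv:1306.0508; U. Chabaud, P.-E. Emeriau and F. Grosshans, arXiv:2102.06193.
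5. B. Tsirelson, quant-ph/0611147; L.H. Zaw, C.C. Aw, Z. Lasmar and V. Scarani, Phys. Rev. A 106 (2022) 032222.
6. C. Wassner, J. Davis, S. Cerf, U. Chabaud and F. Arzani, arXiv:2507.23005.
7. Y.-D. Wu, arXiv:2211.16777.
8. Š. Bräuer, J. Provazník, M. Matulík, P. Marek and J. Fiurášek, arXiv:2612.30100.
9. A. Mari, K. Kieling, B. Melholt Nielsen, E.S. Polzik and J. Eisert, Phys. Rev. Lett. 106 (2011) 010403.
10. X. Fang and S. Hou, arXiv:2612.01046. For uniqueness within restricted classes of pure states see P. Jaming, Appl. Comput. Harmon. Anal. 37 (2014) 413.
11. E.G. Cavalcanti and M.D. Reid, Phys. Rev. Lett. 97 (2006) 170405.
12. A.J. Macfarlane, J. Phys. A 22 (1989) 4581; S. Odake and R. Sasaki, arXiv:0802.1075.
13. Y. Zhang, S. Glancy and E. Knill, Phys. Rev. A 84 (2011) 062118.
14. A. Royer, Phys. Rev. A 15 (1977) 449.
15. A.B. Tsybakov, "Introduction to Nonparametric Estimation", Springer, 2009, Chap. 2.
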